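\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{The Exact Value of Collateral and Reputation\\ under Strategic Default}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\label{intro}Introduction}

A household whose mortgage exceeds the value of its home can gain by walking away. If it keeps paying, lenders learn something about it and may offer better terms later. Secured debt can therefore be a way to acquire a reputation. This raises two questions. How much initial reputation does a borrower need before pledging an asset is worthwhile? And does the pledge achieve anything that an unsecured loan cannot?

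\citet{Lukyanov2023} studies these questions in a model where a borrower with discount factor $\beta$ is honest with probability $\pi_0$ and strategic otherwise. His main result (Theorem 4.3)\footnote{Statement numbers refer to the accepted manuscript, arXiv:2509.08849.} concerns three dates, a constant income $y$, and a uniformly distributed asset price that starts at $p_0$. It gives a sufficient condition on $\pi_0$ for pledging the asset to be better than selling it and staying in autarky. The stated bound lies below $\beta$, which is taken as the threshold without collateral, when $p_0/y$ is intermediate. He concludes that collateral and reputation are complements.

We solve this model, with linear utility, for every horizon $T$, every positive income stream and every martingale price process. There are three main findings.

First, the highest payoff that the honest borrower obtains in any equilibrium is
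\[
p_0+\sum_{t=1}^T\max\{\pi_0,\beta^t\}\,y_t
\]
(Theorem \ref{value}). It is attained by selling the asset at once and taking one-period unsecured loans, and no long-term contract improves on it. Thus reputation has value exactly when $\pi_0>\beta^T$, with or without the asset, and the values of the two instruments simply add up.

Second, we replace the sufficient condition for pledging by one that is necessary and sufficient. Theorem \ref{general} does this for any horizon and price distribution, with continuation play selected as in \citet{Lukyanov2023}. Theorem \ref{example} gives the threshold in closed form in his three-date example, where we need no restriction on continuation play. The threshold equals $\beta^2$ for $p_0/y\le1/2$ and then rises with $p_0/y$. It is below $\beta$ if and only if
\[
p_0/y<1+\sqrt{\beta-\beta^2/4}.
\]
In particular, a low asset price is never an obstacle.

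These results also correct the earlier ones. The published bound contains a sign error and is false as stated, and the threshold without collateral is $\beta^2$ rather than $\beta$. Section \ref{comparison} gives explicit counterexamples.

Third, complementarity does arise if the asset pays its owner a private dividend, however small. For every horizon and every prior $0<\pi_0\le\beta^T$, there is then an interval of prices on which a reputation that is worthless by itself strictly raises the value of the asset (Proposition \ref{dividend}).

\subsection{Literature review}

The model, the equilibrium selection and the three-date analysis of default after a price drop are due to \citet{Lukyanov2023}. His Lemma 3.2 already identifies $\beta^2$ as the prior below which only autarky is possible when there are three dates and no asset. Our upper bound shows that this barrier, and its analogue $\beta^T$, cannot be lowered by any use of collateral.

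Randomization by the strategic type that makes beliefs grow geometrically, and a critical prior that falls geometrically with the horizon, go back to \citet{KrepsWilson1982}; see also \citet{MilgromRoberts1982}. Reputation for repayment is studied by \citet{Sobel1985}, \citet{Diamond1989} and \citet{Eglietal2002}. In \citet{AmadorPhelan2021}, debt and reputation rise together until the borrower is fully trusted, as they do in our Proposition \ref{construction}. Their committed type follows a given borrowing rule, whereas we optimize over all equilibria. Bounding credit by letting the debtor quit at the most favorable date is an idea familiar from \citet{BulowRogoff1989}.

\citet{Ordonezetal2019} show that uncertain collateral values make separation costly when borrowers differ in hidden income. Theorem \ref{general} finds a related cost of price risk when they differ in willingness to pay. That an asset is pledged rather than sold when the borrower values it more than lenders do is the theme of \citet{Parlatore2019}.

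\medskip

Section \ref{model} sets up the game and Section \ref{benchmarks} treats each instrument separately. Section \ref{both} contains the main theorems. Section \ref{discussion} compares them with the published result and introduces dividends, and Section \ref{conclusion} sums up. Proofs are collected in the Appendix.

\section{\label{model}The model}

\subsection{Agents and asset}

A borrower lives at dates $0,\dots,T$, where $T\ge1$, and maximizes $\E\sum_t\beta^tc_t$ with $0<\beta<1$. His incomes $y_0=0$ and $y_1,\dots,y_T>0$ are deterministic and public. We write $Y_t=\sum_{s>t}y_s$.

He initially owns one indivisible asset, which pays no dividend. Its price $(p_t)$ is an exogenous, public, non-negative martingale with $p_0$ given. Let $a_t\in\{0,1\}$ be his holding at the start of date $t$.

\subsection{Lending contracts}

At each date $t<T$ the borrower may offer one contract $(b_t,R_{t+1},\kappa_t)$ to a new lender, who is risk neutral and does not discount. Here $b_t\ge0$ is the loan, $R_{t+1}\ge0$ is the promised repayment, and $\kappa_t\in\{0,1\}$ indicates whether the asset is pledged. The lender accepts or rejects, possibly at random. If no contract is concluded, we set $b_t=R_{t+1}=\kappa_t=0$. There is no initial debt.

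\subsection{Reputation}

The borrower knows his type. With probability $\pi_0$ he is \emph{honest}, and default gives him the payoff $-\infty$. Otherwise he is \emph{strategic}, and default has no direct cost. Lenders observe all past actions and prices. His \emph{reputation} $\pi_t$ is their belief that he is honest after the date-$t$ repayment decision.

\subsection{Timing}

At date $t$ the price is observed, and a borrower with positive debt decides whether to default. A defaulter keeps his income and borrows no more. His asset, if he has one, is sold at $p_t$; the proceeds go to the lender if it was pledged and to the borrower otherwise.

A borrower who does not default enters the \emph{contracting stage}. He decides whether to sell the asset, makes his offer, and consumes
\[
c_t=y_t-R_t+(a_t-a_{t+1})p_t+b_t .
\]
An asset still held at date $T$ is sold. We enforce $c_t\ge0$ by assigning either type the payoff $-\infty$ when it fails. Equilibrium means perfect Bayesian equilibrium; in particular, play after any public history is an equilibrium for the belief held there.

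At a date-$t$ contracting stage, call
\[
y_t-R_t+a_tp_t+\sum_{s>t}\beta^{s-t}y_s
\]
the \emph{sale payoff}. It corresponds to selling the asset and staying in autarky. A type's \emph{gain} is his continuation payoff minus this number. We denote the honest type's gain by $H$ and the strategic type's gain by $S$.

\subsection{An example}

By \emph{the example} we mean the setting of Theorem 4.3 in \citet{Lukyanov2023}:
\[
T=2,\qquad y_1=y_2=y,\qquad p_0>0,\qquad p_{t+1}\mid p_t\sim\mathcal U[0,2p_t],\qquad 0<\pi_0<\beta .
\]

\section{\label{benchmarks}Benchmark cases}

\subsection{Borrowing against the asset}

We begin with the martingale version of Proposition 3.1 in \citet{Lukyanov2023}. It will describe play after a deviation.

\begin{lemma}\label{zero}
Suppose lenders are certain that the borrower is strategic and never revise this belief. Every continuation game then has an equilibrium in which
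\begin{enumerate}
\item a lender accepts if and only if $b_t\le\kappa_t\E_t\min\{R_{t+1},p_{t+1}\}$;
\item the strategic type repays if and only if $R_t\le\kappa_{t-1}p_t$, and the honest type always repays;
\item both types sell the asset at the first opportunity and take no loan.
\end{enumerate}
In particular, no plan gives either type a positive gain.
\end{lemma}

\begin{proof}See \ref{proof:zero}.\end{proof}

\subsection{Borrowing against reputation}

For $\pi\in[0,1]$ define
\begin{equation}\label{eq:h}
h_t(\pi)=\sum_{s>t}(\pi-\beta^{s-t})^+y_s .
\end{equation}
This is what an honest borrower would gain if he could sell any part of his future income at a price of $\pi$ per unit. The function $h_t$ is convex, and its subdifferential is the interval
\[
\partial h_t(\pi)=\Bigg[\sum_{s>t:\ \beta^{s-t}<\pi}y_s,\ \sum_{s>t:\ \beta^{s-t}\le\pi}y_s\Bigg].
\]
Its elements are the amounts of income that he would choose to sell. Such long-term sales are not available, but one-period loans can replicate them.

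\begin{proposition}\label{construction}
Consider a date-$t$ contracting stage with reputation $\pi\in(0,1]$. Let $L\in\partial h_t(\pi)$ satisfy $y_t-R_t+a_tp_t+\pi L\ge0$. There is a continuation equilibrium in which the asset, if held, is sold at once, all loans are unsecured, and
\[
H=h_t(\pi),\qquad S=\pi L .
\]
At every later contracting stage with reputation $\pi_s>0$, the honest type's gain is $h_s(\pi_s)$.
\end{proposition}

\begin{proof}See \ref{proof:construction}.\end{proof}

In this equilibrium the borrower takes a loan of $\pi L$. While his reputation is below $\beta$, he rolls the loan over at the gross rate $1/\beta$, and the strategic type defaults just often enough for reputation to grow by the factor $1/\beta$ each period. Once reputation reaches $\beta$, the next repayment separates the types. From then on the honest type borrows at the riskless rate.

\section{\label{both}Physical collateral and reputation}

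\subsection{The joint value of the two instruments}

We now allow any use of the asset. The types may separate or randomize, and the asset may be pledged repeatedly and sold at a date that depends on the price path. One family of inequalities covers all of these possibilities.

\begin{lemma}\label{bound}
Take any equilibrium starting at a date-$t$ contracting stage with reputation $\pi\in(0,1]$, and suppose $H>-\infty$. Then $S\ge H$ and $H\le h_t(\pi)$. If $S$ is finite, as it must be when $\pi<1$, then
\begin{equation}\label{eq:key}
H\le h_t(\nu)+(\pi-\nu)\frac{S}{\pi}\qquad\text{for every }\nu\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}See \ref{proof:bound}.\end{proof}

We call an equilibrium \emph{optimal} at a contracting stage if $H=h_t(\pi_t)$ there. By Lemma \ref{bound}, no other continuation equilibrium is then better for the honest type. This is the selection used in Section 4 of \citet{Lukyanov2023}, who motivates it by the undefeated equilibrium of \citet{Mailathetal1993}.

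\begin{theorem}\label{value}
For every $\pi_0\in(0,1]$, the honest type's highest equilibrium payoff is
\begin{equation}\label{eq:value}
p_0+\sum_{t=1}^T\max\{\pi_0,\beta^t\}\,y_t .
\end{equation}
It is attained by an equilibrium in which the asset is sold at date $0$ and which is optimal at every contracting stage with positive reputation. It exceeds the sale payoff if and only if $\pi_0>\beta^T$. If $\pi_0<\beta^T$, both types receive exactly the sale payoff in every equilibrium.
\end{theorem}

\begin{proof}See \ref{proof:value}.\end{proof}

The asset adds its market price to \eqref{eq:value}, whatever the borrower's reputation. The horizon, in contrast, matters a great deal: any prior is valuable once $T>\ln\pi_0/\ln\beta$.

\subsection{Borrowing and default decisions at date 1}

For the rest of Section \ref{both}, let $T\ge2$ and $0<\pi_0<1$. We say that the borrower \emph{pledges} if at date $0$ both types keep the asset and offer the same secured contract, and the lender accepts it. Let
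\[
z=R_1-p_1
\]
be the equity shortfall at date $1$, and let $H_1$ be the honest type's gain at the date-$1$ contracting stage.

By Bayes' rule the loan is repaid with probability $\pi_0/\pi_1$. Given $p_1$, the lender therefore expects $p_1+(\pi_0/\pi_1)z$. The honest type's date-$0$ gain is $b_0-p_0+\beta\E[H_1-z]$. It is thus at most $\E\gamma$, where
\begin{equation}\label{eq:gamma}
\gamma=\Big(\frac{\pi_0}{\pi_1}-\beta\Big)z+\beta H_1,
\end{equation}
and it equals $\E\gamma$ when the lender exactly breaks even.

To describe $\pi_1$, put $\Lambda(\mu)=\mu\,\partial h_0(\beta\mu)$. This correspondence equals $\{0\}$ for $\mu<\beta^{T-1}$. On $[\beta^{T-1},1]$ it is strictly increasing, and its values cover $[0,Y_0]$. Hence for each $z\in(0,Y_0]$ there is a unique $\mu(z)\in[\beta^{T-1},1]$ with $z\in\Lambda(\mu(z))$, and $\mu(\cdot)$ is continuous and non-decreasing there. Set $\mu(z)=0$ for $z\le0$. For $z\le Y_0$ define
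\begin{equation}\label{eq:g}
\pi_1(z)=\max\{\pi_0,\mu(z)\},\qquad
g(z)=h_0\big(\beta\pi_1(z)\big)+\big(\pi_0-\beta\pi_1(z)\big)\frac{z}{\pi_1(z)} .
\end{equation}

\begin{proposition}\label{dateone}
Suppose the borrower has pledged. If $z>Y_0$, the honest type's payoff is $-\infty$ in every continuation equilibrium. If $z\le Y_0$, there is a continuation equilibrium that is optimal at date $1$. In every such equilibrium $\gamma=g(z)$ and, provided $z\ne0$, repayment leads to the reputation $\pi_1(z)$.
\end{proposition}

\begin{proof}See \ref{proof:dateone}.\end{proof}

In the example this recovers the default thresholds $R_1-y$ and $R_1$ of Proposition 4.2 in \citet{Lukyanov2023}.

\subsection{Selling decision at date 0}

Let $\underline p$ and $\overline p$ be the essential infimum and supremum of $p_1$, and let $W=\overline p-\underline p\in[0,\infty]$. Define
\begin{equation}\label{eq:G}
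G(\pi_0)=\max_{0\le R\le\underline p+Y_0}\E\,g(R-p_1).
\end{equation}

\begin{theorem}\label{general}
The honest type's largest gain from pledging, when continuation play is optimal, is $G(\pi_0)$. If $G(\pi_0)\ge0$, this gain is attained in equilibrium. Moreover:
\begin{enumerate}
\item[(i)] There is a threshold $\pi^*\in[\beta^T,1]$ such that $G(\pi_0)>0$ if and only if $\pi_0>\pi^*$.
\item[(ii)] We have $\pi^*=\beta^T$ if and only if $W\le\beta^{T-2}y_T$.
\item[(iii)] We always have $G(\pi_0)\le h_0(\pi_0)$. If $\beta^k<\pi_0<\beta^{k-1}$ with $2\le k\le T$, equality holds if and only if $W\le(1-\beta)\beta^{k-2}Y_{k-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}See \ref{proof:general}.\end{proof}

Parts (i) and (ii) compare pledging with a sale followed by autarky. Part (iii) compares it with a sale followed by the best unsecured loan. Only the uncovered part $z$ of a debt tests the borrower's honesty. With an unsecured loan he chooses this amount exactly, while with a secured loan it depends on the asset price. Pledging matches the unsecured loan only if every possible shortfall is a maximizer of $g$. In the example with $\pi_0>\beta^2$, this happens exactly when $p_0/y\le(1-\beta)/2$.

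We now compute the threshold in the example. Let
\[
\hat\pi=\beta^2+\frac{1-\beta}{8}\Big(5+3\beta-\sqrt{25+14\beta-7\beta^2}\Big)\in(\beta^2,\beta)
\]
and
\begin{equation}\label{eq:rbar}
\bar r(\pi)=
\begin{dcases}
\frac{\beta(1-\beta)+\sqrt{(1-\pi)(\pi-\beta^2)(2\beta-\pi)}}{2(\beta-\pi)}&\text{if }\beta^2\le\pi\le\hat\pi,\\[4pt]
1+\frac12\sqrt{\frac{(5-\beta)\pi-\beta(1+4\beta-\beta^2)}{1-\beta}}&\text{if }\hat\pi\le\pi\le\beta.
\end{dcases}
\end{equation}

\begin{theorem}\label{example}
In the example, there is an equilibrium in which the borrower pledges and the honest type obtains strictly more than the sale payoff if and only if
\[
\pi_0>\beta^2\quad\text{and}\quad p_0/y<\bar r(\pi_0).
\]
This holds whether or not continuation play is required to be optimal. The function $\bar r$ is continuous and strictly increasing, with $\bar r(\beta^2)=1/2$ and $\bar r(\beta)=1+\sqrt{\beta-\beta^2/4}$. Hence $\pi^*<\beta$ if and only if $p_0/y<\bar r(\beta)$, and in that case
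\[
\pi^*=
\begin{cases}
\beta^2&\text{if }p_0/y\le1/2,\\
\bar r^{-1}(p_0/y)&\text{if }p_0/y>1/2.
\end{cases}
\]
\end{theorem}

\begin{proof}See \ref{proof:example}.\end{proof}

\section{\label{discussion}Discussion and extensions}

\subsection{\label{comparison}Comparison with the published bound}

Write $r=p_0/y$ and $K=\beta(3+\beta^2)-4(1+\beta^2)$. Theorem 4.3 of \citet{Lukyanov2023} states that pledging is profitable whenever $\pi_0$ is at least
\begin{equation}\label{eq:published}
\max\Big\{1-(1-\beta)\Big(r+\frac\beta2\Big),\ \frac{4(1-\beta)(r-2)r+K}{5-\beta}\Big\}.
\end{equation}
For $\beta=1/2$ and $r=2$ this equals $-1/8$, so every prior would suffice. Yet formula \eqref{eq:J} below gives $G(\pi_0)=(36\pi_0-27)y/64<0$ for $1/4<\pi_0<1/2$. Table \ref{tab} shows that \eqref{eq:published} can lie on either side of the true threshold.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
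\toprule
$p_0/y$ & $1/4$ & $1/2$ & $9/8$ & $3/2$ & $2$\\
\midrule
Published bound \eqref{eq:published} & $3/4$ & $5/8$ & $5/16$ & $1/8$ & $-1/8$\\
Exact threshold $\pi^*$ & $1/4$ & $1/4$ & $5/16$ & $5/12$ & $\ge1/2$\\
\bottomrule
\end{tabular}
\caption{Reputation needed for pledging when $\beta=1/2$.}\label{tab}
\end{table}

The error is one of sign. With $-K$ in place of $K$, the second term of \eqref{eq:published} inverts the second branch of \eqref{eq:rbar}. The first term decreases in $r$ and equals $\hat\pi$ at $r=\bar r(\hat\pi)$. So the repaired bound is exact for $\bar r(\hat\pi)\le r<\bar r(\beta)$, and Theorem \ref{example} strictly improves on it for every $r<\bar r(\hat\pi)$.

The claim of complementarity also relies on Proposition 3.3 of that paper, by which the selected outcome without the asset is autarky whenever $\pi_0<\beta$. But let $T=2$ and $\beta^2<\pi_0<\beta$, and consider the unsecured contracts
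\[
(b_0,R_1)=(\pi_0y_2,y_2),\qquad (b_1,R_2)=(y_2,y_2).
\]
The strategic type is indifferent at date $1$ and defaults, and both lenders break even. The honest type gains $(\pi_0-\beta^2)y_2>0$. No commitment is involved, since at date $1$ he borrows all of his remaining income at the riskless rate, which is the best he could do under any belief. This equilibrium is among those listed in Lemma 3.2 of that paper. It is missed in the proof of Proposition 3.3, where the riskless date-$1$ loan after separation is set to $(\pi_0-\beta)^+y_2/(1-\beta)$ although it can be as large as $\min\{R_1,y_2\}$.

\subsection{An asset that pays dividends}

Following Section 5.1 of \citet{Lukyanov2023}, which treats $\pi_0=0$, suppose that a borrower who holds the asset at the start of date $t\ge1$ and does not default receives a private dividend $x$. Assume that $p_{t+1}\mid p_t\sim\mathcal U[0,2p_t]$ and that any loan taken while the asset is retained is secured by it.

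\begin{proposition}\label{dividend}
Let $T\ge1$, $0<\pi_0\le\beta^T$ and $0<x\le(1-\beta)\min_{t\ge1}y_t$. If
\[
(1-\pi_0)x<2^T(1-\beta)p_0\le x,
\]
there is an equilibrium in which the honest type obtains strictly more than an owner of the asset who is known to be strategic.
\end{proposition}

\begin{proof}See \ref{proof:dividend}.\end{proof}

By Theorem \ref{value}, such a prior is worth nothing without the asset. The two instruments are therefore strict complements here, and additivity cannot be extended to positive dividends. A secured loan now lets the borrower raise cash while keeping an asset that is worth more to him than to the market. Reputation makes this cheaper by lowering the chance of foreclosure.

\subsection{Robustness}

Apart from the martingale property, the proof of Lemma \ref{bound} uses three facts: consumption is non-negative, lenders as a group do not expect a loss, and the strategic type can follow either type's plan and then walk away with his income. These remain true with long-term or price-contingent contracts, cross-subsidies among lenders, or costly foreclosure. None of these can raise the honest type's payoff above \eqref{eq:value}.

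The upper bounds hold under any refinement of equilibrium. Our constructions, like those of \citet{Lukyanov2023}, attribute deviations to the strategic type, and we do not claim that they satisfy the Intuitive Criterion. In a related setting, \citet{Li2026} shows that this criterion eliminates equilibria in which types offer the same contract but only some of them honor it.

\section{\label{conclusion}Conclusion}

When the asset is worth the same to the borrower and to the market, it contributes its price to the honest type's best payoff, and reputation contributes $\sum_t(\pi_0-\beta^t)^+y_t$. Pledging can beat autarky, and we have determined when it does, but it never beats a sale combined with the best unsecured loan. A private dividend is enough to make the two instruments complements. We have not determined the full value function with dividends, and our arguments do not cover concave utility.

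\appendix

\section{Proofs}

\subsection{\label{proof:zero}Proof of Lemma \ref{zero}}

We argue by backward induction. Given the stated continuation, repaying yields the strategic type $a_tp_t-R_t$ on top of his income, while defaulting yields $(a_t-\kappa_{t-1})p_t$. So repayment is optimal, and affordable, when $R_t\le\kappa_{t-1}p_t$, and default is optimal otherwise. This justifies the lenders' rule.

At a contracting stage with $t<T$, an unsecured offer raises nothing, and keeping the asset without a loan is worth $\beta p_t\le p_t$. For either type, an accepted secured offer is worth at most
\[
\E_t\min\{R_{t+1},p_{t+1}\}+\beta\E_t(p_{t+1}-R_{t+1})^+\le p_t .
\]
Finally, no action raises more current cash than a sale. If selling leaves consumption negative, so does every alternative. Selling is therefore optimal in all cases. \qed

\subsection{\label{proof:construction}Proof of Proposition \ref{construction}}

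At date $T$ we have $L=0$ and there is nothing to prove. At a date $t<T$, in state $(\pi,L)$, put
\[
\pi'=\min\{1,\pi/\beta\},\qquad L'=\min\{L,Y_{t+1}\}.
\]
Both types sell the asset if they hold it. If $L>0$, they offer $(\pi L,\pi'L,0)$ and the lender accepts. At the next date the honest type repays. The strategic type repays with probability $\pi(1-\pi')/(\pi'(1-\pi))$, which we take to be $0$ if $\pi'=1$. After repayment the state is $(\pi',L')$.

If $L=0$, no offer is made. In that case, and also after a rejection of the prescribed offer, the next state is $(\pi,\min\partial h_{t+1}(\pi))$ with no debt. Any other action of the borrower at a contracting stage sets the belief to zero for good, and play follows Lemma \ref{zero}.

The total probability of repayment is $\pi/\pi'$. Hence the lender breaks even and the posterior after repayment is $\pi'$. We verify the gains by backward induction.

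\emph{Case $L=0$.} Here $\pi\le\beta^{T-t}$. No loan is ever taken, and $H=S=0=h_t(\pi)$.

\emph{Case $L>0$ and $\pi<\beta$.} From \eqref{eq:h}, $h_t(\pi)=\beta h_{t+1}(\pi')$ and $\partial h_t(\pi)=\partial h_{t+1}(\pi')$. So $L'=L\in\partial h_{t+1}(\pi')$. The next loan $\pi'L'$ equals the debt, so repayment is affordable and leaves the strategic type indifferent. Thus $S=\pi L$ and
\[
H=\pi L-\beta\pi'L+\beta h_{t+1}(\pi')=h_t(\pi).
\]

\emph{Case $L>0$ and $\pi\ge\beta$.} Now $\pi'=1$ and $L=Y_{t+1}+\theta y_{t+1}$ with $\theta\in[0,1]$, where $\theta=1$ if $\pi>\beta$. So $L'=Y_{t+1}\in\partial h_{t+1}(1)$, and consumption after repayment is $(1-\theta)y_{t+1}\ge0$. Repaying costs the strategic type $L$ and brings him $L'\le L$, so default is optimal. Thus $S=\pi L$ and
\[
H=(\pi-\beta)L+\beta h_{t+1}(1)=(\pi-\beta)\theta y_{t+1}+\sum_{s>t+1}(\pi-\beta^{s-t})y_s=h_t(\pi).
\]

In each case both gains are non-negative. By Lemma \ref{zero}, no deviation at a contracting stage is profitable. \qed

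\subsection{\label{proof:bound}Proof of Lemma \ref{bound}}

The strategic type can copy the honest type, so $S\ge H>-\infty$. Hence both types consume non-negative amounts almost surely. Put $N=T-t$ and
\[
n_0=c_t-(y_t-R_t+a_tp_t),\qquad n_k=c_{t+k}-y_{t+k}\quad(1\le k\le N).
\]
Let $m_k$ and $m_k'$ be the expectations of $n_k$ for the honest and the strategic type. Let $A_j=\sum_{k\le j}\beta^km_k$ and $A_j'=\sum_{k\le j}\beta^km_k'$. Then $H=A_N$, $S=A_N'$, and $m_k\ge-y_{t+k}$ for $k\ge1$.

\emph{Step 1: lenders break even.} Let $\rho_s$ be the amount collected by a lender at date $s$, including the proceeds of seized collateral, so that $\rho_t=R_t$. If $a_t=1$, let $\tau\le T$ be the date at which the asset is sold by either party; otherwise put $\tau=t$. Along every path,
\[
c_s+\rho_s=y_s+b_s+a_tp_s\mathbf 1\{\tau=s\}\qquad(t\le s\le T).
\]
Take expectations under the prior $\pi$. Each lender can reject, so $\E b_s\le\E\rho_{s+1}$, and $b_T=0$. Working backward from $T$ shows that all terms are integrable. In particular the $m_k$ are finite, and so are the $m_k'$ if $\pi<1$. Since the price is exogenous, optional stopping gives $\E p_\tau=p_t$. Summing over $s$ yields
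\begin{equation}\label{eq:budget}
\pi\sum_km_k+(1-\pi)\sum_km_k'\le0,
\end{equation}
where the second term is absent if $\pi=1$. Assume for now that $S$ is finite.

\emph{Step 2: the option to walk away.} The strategic type can follow either type's strategy through date $t+j$ and then quit. To quit, he defaults if he has debt, and otherwise sells any asset and stops borrowing. This gives $n_k\ge0$ for all $k>j$. Therefore $A_j\le S$ and $A_j'\le S$ for every $j$. Summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{k\le j}m_k=\beta^{-j}A_j-\sum_{k<j}\big(\beta^{-k-1}-\beta^{-k}\big)A_k\ \ge\ S-\beta^{-j}(S-A_j).
\end{equation}
The same computation for the strategic type, with $j=N$, gives $\sum_km_k'\ge S$. Hence \eqref{eq:budget} implies
\begin{equation}\label{eq:Spi}
S/\pi\le S-\sum_km_k .
\end{equation}

\emph{Step 3: conclusion.} Given $\nu\in[0,1]$, let $j$ be the largest index in $\{0,\dots,N\}$ with $\beta^j\ge\nu$. By \eqref{eq:Spi} and \eqref{eq:abel},
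\begin{align*}
\nu S/\pi&\le\nu\beta^{-j}(S-A_j)-\nu\sum_{k>j}m_k
\ \le\ S-A_j-\nu\sum_{k>j}m_k\\
&=S-H-\sum_{k>j}(\nu-\beta^k)m_k
\ \le\ S-H+\sum_{k>j}(\nu-\beta^k)y_{t+k}
\ =\ S-H+h_t(\nu).
\end{align*}
This is \eqref{eq:key}, and $\nu=\pi$ gives $H\le h_t(\pi)$. If $\pi=1$ and $S=\infty$, then \eqref{eq:abel} and \eqref{eq:Spi} hold with $\max_jA_j$ in place of $S$, and Step 3 with $\nu=1$ again gives $H\le h_t(1)$. \qed

\subsection{\label{proof:value}Proof of Theorem \ref{value}}

Expression \eqref{eq:value} is the date-$0$ sale payoff plus $h_0(\pi_0)$. Lemma \ref{bound} shows that it is an upper bound, and Proposition \ref{construction} provides the required equilibrium. Clearly $h_0(\pi_0)>0$ if and only if $\pi_0>\beta^T$.

The honest type can always secure the sale payoff at date $0$, so $S\ge H\ge0$ in every equilibrium. Taking $\nu=\beta^T$ in \eqref{eq:key} gives $H\le(1-\beta^T/\pi_0)S$. If $\pi_0<\beta^T$, these inequalities force $H=S=0$. \qed

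\subsection{\label{proof:dateone}Proof of Proposition \ref{dateone}}

By \eqref{eq:h}, $\beta h_1(\mu)=h_0(\beta\mu)$ for $\mu\le1$. Also $\Lambda(\mu)=\mu\,\partial h_1(\mu)$ for $\mu<1$, and $\Lambda(1)=[Y_1,Y_0]$.

\emph{Feasibility.} Take a continuation equilibrium in which the honest type's payoff is finite. He repays, so $\pi_1\ge\pi_0$. Let $S_1$ be the strategic type's gain at the contracting stage. His advantage from repaying is $S_1-z$, so
\begin{equation}\label{eq:ic}
S_1\ge z\ \text{ if }\pi_1<1,\qquad S_1\le z\ \text{ if }\pi_1>\pi_0 .
\end{equation}
(If $R_1=0$, this holds because $\pi_1=\pi_0$ and $S_1\ge0\ge z$.) In particular $S_1$ is finite. Combining \eqref{eq:ic} with \eqref{eq:key} at $\nu=1$ gives
\begin{equation}\label{eq:nuone}
H_1\le h_1(1)+z-z/\pi_1 .
\end{equation}
Non-negative consumption gives $H_1\ge z-\sum_{s\ge1}\beta^{s-1}y_s$. Together these imply $z/\pi_1\le Y_0$, and so $z\le Y_0$.

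\emph{Existence.} Let $z\le Y_0$. After repayment, apply Proposition \ref{construction} with reputation $\pi_1(z)$ and the following choice of $L$.
\begin{itemize}
\item If $\mu(z)\le\pi_0$, take $L=\max\partial h_1(\pi_0)$. Then $S_1=\pi_0L\ge z$, and the strategic type repays.
\item If $\pi_0<\mu(z)<1$, take $L=z/\mu(z)$. Then $S_1=z$, and he repays with the probability that makes the posterior $\mu(z)$.
\item If $\mu(z)=1$, take $L=Y_1$. Then $S_1=Y_1\le z$, and he defaults.
\end{itemize}
In each case $y_1-z+\pi_1(z)L\ge0$, as that proposition requires.

\emph{Uniqueness.} Suppose $H_1=h_1(\pi_1)$. Then \eqref{eq:key} reads
\[
h_1(\nu)\ge h_1(\pi_1)+(\nu-\pi_1)S_1/\pi_1\qquad\text{for all }\nu\in[0,1].
\]
So $S_1\in\Lambda(\pi_1)$ if $\pi_1<1$, and $S_1\ge Y_1$ if $\pi_1=1$.

If $\pi_1=\pi_0$, then $z\le S_1\in\Lambda(\pi_0)$ by \eqref{eq:ic}. Hence $\mu(z)\le\pi_0$ and $\pi_1=\pi_1(z)$. If $\pi_1>\pi_0$, then \eqref{eq:ic} and $z\le Y_0$ give $z\in\Lambda(\pi_1)$. Hence either $z>0$ and $\pi_1=\mu(z)=\pi_1(z)$, or else $z=0$ and $\pi_1\le\beta^{T-1}$. In this last case $\gamma=0=g(0)$. In the other cases, substituting $\beta H_1=h_0(\beta\pi_1)$ in \eqref{eq:gamma} gives $\gamma=g(z)$. \qed

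\subsection{\label{proof:general}Proof of Theorem \ref{general}}

The function $g$ is continuous. At $z=0$ this holds because $\mu(0+)=\beta^{T-1}$ and $h_0$ vanishes on $[0,\beta^T]$. Since $g$ is affine on $(-\infty,0]$ and $p_1$ is integrable, the maximum in \eqref{eq:G} is attained.

By Proposition \ref{dateone}, a finite payoff requires $R_1\le\underline p+Y_0$, and the largest gain for such an $R_1$ is $\E g(R_1-p_1)$. This proves the first claim. Suppose $G(\pi_0)\ge0$. Let both types offer a maximizing $R_1$ together with the loan at which the lender breaks even, and continue as in Proposition \ref{dateone}. Use Lemma \ref{zero} after any other date-$0$ action, and Proposition \ref{construction} after a rejection. Both types gain at least $G(\pi_0)$, and a deviation gains at most zero. So this is an equilibrium.

\emph{Part (iii).} Let $z_0=\max\Lambda(\pi_0)$. For $z\le z_0$ we have $g(z)=h_0(\beta\pi_0)+(1-\beta)z$, which is strictly increasing. For $z\ge z_0$, the number $\ell(z)=z/\pi_1(z)$ lies in $\partial h_0(\beta\pi_1(z))$. So $g(z)$ is the value at $\pi_0$ of a supporting line of the convex function $h_0$. It follows that
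\begin{equation}\label{eq:tangent}
g(z)\le h_0(\pi_0),\quad\text{with equality if and only if $z\ge z_0$ and $\ell(z)\in\partial h_0(\pi_0)$.}
\end{equation}

If $\beta^k<\pi_0<\beta^{k-1}$, then $\partial h_0(\pi_0)=\{Y_{k-1}\}$. Moreover, $Y_{k-1}\in\partial h_0(\beta\mu)$ if and only if $\beta^{k-1}\le\mu\le\beta^{k-2}$. Equality in \eqref{eq:tangent} therefore holds exactly on the interval $[\beta^{k-1}Y_{k-1},\beta^{k-2}Y_{k-1}]$. The shortfall $R-p_1$ can lie in this interval almost surely only if $W$ is at most its length. In that case $R=\underline p+\beta^{k-2}Y_{k-1}$ is feasible and achieves this.

\emph{Part (i).} Fix $z$. As a function of $\pi_0$, $g(z)$ is continuous. Its slope is $z/\mu(z)$ for $\pi_0<\mu(z)$, and is that of $h_0(\beta\pi_0)$ for $\pi_0>\mu(z)$. Both slopes lie in $[0,Y_0]$. So $G$ is continuous and non-decreasing. Since $G(\beta^T)\le h_0(\beta^T)=0$, the claim follows.

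\emph{Part (ii).} Put $\bar z=\beta^{T-2}y_T$ and let $\beta^T\le\pi_0<\beta^{T-1}$, so that $z_0=0$. For $0<z\le\bar z$ we have $\mu(z)=\max\{\beta^{T-1},z/y_T\}$ and
\[
g(z)=(\pi_0-\beta^T)\ell(z),\qquad 0<\ell(z)\le y_T .
\]
For $z>\bar z$ we have $\ell(z)>y_T$, because $\ell(z)\le y_T$ forces $\mu(z)\le\beta^{T-2}$.

If $W\le\bar z$, take $R=\underline p+\bar z$. The shortfall lies in $[0,\bar z]$ almost surely and is positive with positive probability. So $G(\pi_0)>0$ for $\beta^T<\pi_0<\beta^{T-1}$, and $\pi^*=\beta^T$.

If $W>\bar z$, take $\pi_0=\beta^T$. Since $\partial h_0(\beta^T)=[0,y_T]$, \eqref{eq:tangent} shows that $g\le0$, with equality only on $[0,\bar z]$. For every $R$ the shortfall leaves this interval with positive probability. Hence $G(\beta^T)<0$, and $\pi^*>\beta^T$ by continuity. \qed

\subsection{\label{proof:example}Proof of Theorem \ref{example}}

Theorem \ref{value} rules out a positive gain when $\pi_0\le\beta^2$. So let $\pi=\pi_0\in(\beta^2,\beta)$. Measure all amounts in units of $y$, and put
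\[
w=2p_0/y,\qquad\xi=\pi-\beta^2,\qquad\eta=\beta-\pi,\qquad\lambda=1-\beta .
\]
Then $\xi+\eta=\beta\lambda$ and $\lambda+\eta=1-\pi$. For $0<z\le2$ we have $\mu(z)=\min\{1,\max\{\beta,z\}\}$, so
\[
g(z)=
\begin{cases}
\lambda z&\text{if }z\le0,\\
\xi z/\beta&\text{if }0\le z\le\beta,\\
\xi&\text{if }\beta\le z\le1,\\
\beta\lambda-\eta z&\text{if }1\le z\le2.
\end{cases}
\]
This function is concave, since $\lambda>\xi/\beta>0>-\eta$.

\emph{Step 1: no continuation equilibrium does better than $g$.} Take any continuation equilibrium with finite honest payoff, so that $z\le2$. We show that $\gamma\le g(z)$. If $z<0$, then $S_1\ge0>z$, so $\pi_1=\pi$ by \eqref{eq:ic}. Then $H_1\le h_1(\pi)=0$ and $\gamma\le\lambda z$.

Now let $z\ge0$ and put $\ell=z/\pi_1\ge z$. At $\nu=\beta$, \eqref{eq:key} gives $H_1\le(1-\beta/\pi_1)S_1$. By \eqref{eq:ic}, $S_1\le z$ if $\pi_1\ge\beta$, and $S_1\ge z$ if $\pi_1<\beta$. In both cases
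\begin{equation}\label{eq:nubeta}
H_1\le(1-\beta/\pi_1)z=z-\beta\ell .
\end{equation}
Substituting \eqref{eq:nubeta} and \eqref{eq:nuone} in \eqref{eq:gamma} gives
\[
\gamma\le\min\{\xi\ell,\ \beta\lambda-\eta\ell\}\le\min\{\xi,\ \beta\lambda-\eta z\},
\]
where we used that the two lines in $\ell$ cross at $\ell=1$. This settles the cases $z=0$ and $z\ge\beta$. If $0<z<\beta$, the honest type can afford to repay without borrowing, so $H_1\ge0$. Then \eqref{eq:nubeta} gives $\ell\le z/\beta$, and $\gamma\le\xi z/\beta$.

Together with Theorem \ref{general}, this shows that the required equilibrium exists if and only if $G(\pi)>0$.

\emph{Step 2: the best contract.} We have $wG(\pi)=\max_{0\le R\le2}I(R)$, where $I(R)=\int_{R-w}^Rg(z)\,dz$ is concave and continuously differentiable. Let $\zeta=\beta\lambda/\eta=1+\xi/\eta$ and $w_0=\min\{\zeta,2\}$. Since $g>0$ on $(0,w_0)$, the choice $R=w$ shows that $G(\pi)>0$ when $w\le w_0$.

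Let $w\ge w_0$. For $1\le R\le\min\{w,2\}$, integration gives
\[
2I(R)=-(1-\pi)R^2+2\lambda(w+\beta)R+\lambda(\pi-\beta-\beta^2-w^2).
\]
The vertex of this parabola is
\[
R^\circ=\frac{\lambda(w+\beta)}{1-\pi}=\frac{\lambda w+\eta\zeta}{\lambda+\eta}.
\]
If $w\ge\zeta$, then $1<\zeta\le R^\circ\le w$. If $2\le w<\zeta$, then $R^\circ>2$. In both cases $R^*=\min\{R^\circ,2\}$ lies in $[1,\min\{w,2\}]$, and by concavity it maximizes $I$ on $[0,2]$.

Put $d=(\eta-\xi)/\lambda$. Then $R^\circ\ge2$ if and only if $w\ge2+d$, and $J(w)=2I(R^*)=2wG(\pi)$ is given by
\begin{equation}\label{eq:J}
J(w)=
\begin{dcases}
\frac{\lambda}{\eta(1-\pi)}\Big[(1-\pi)\xi(2\beta-\pi)-(\eta w-\beta\lambda)^2\Big]&\text{if }w\le2+d,\\
(5-\beta)\pi-\beta(1+4\beta-\beta^2)-\lambda(w-2)^2&\text{if }w\ge2+d.
\end{dcases}
\end{equation}

\emph{Step 3: the sign of $J$.} If $d\le0$, then $w_0=2$ and the second branch applies on all of $[w_0,\infty)$. If $d>0$, then $w_0=\zeta<2$, and the first branch applies on $[\zeta,2+d]$. In either case $J$ is continuous and strictly decreasing on $[w_0,\infty)$, is positive at $w_0$, and tends to $-\infty$. So it has a unique zero $\bar w$, and $G(\pi)>0$ if and only if $w<\bar w$.

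To locate this zero, note that $\pi=\beta^2+\lambda(\beta-d)/2$. For $d>0$ this gives
\[
J(2+d)=\frac\lambda2\Big[\beta(3-\beta)-(5-\beta)d-2d^2\Big].
\]
The bracket is positive at $d=0$ and negative at $d=\beta$. Its positive root is
\[
\hat d=\tfrac14\Big(\sqrt{25+14\beta-7\beta^2}-5+\beta\Big),
\]
which corresponds to $\pi=\hat\pi\in(\beta^2,\beta)$. Hence $\bar w$ lies on the first branch when $\pi\le\hat\pi$ and on the second when $\pi\ge\hat\pi$. Solving $J(\bar w)=0$ gives $\bar w=2\bar r(\pi)$.

At $\hat\pi$, both branches of $\bar r$ equal $1+\hat d/2$. The second branch is strictly increasing. So is the first, since it equals $\frac12\big(\zeta+\sqrt{\zeta^2-1+\xi}\big)$ and both $\zeta$ and $\xi$ increase with $\pi$. The values at $\beta^2$ and $\beta$ follow by substitution. \qed

\subsection{\label{proof:dividend}Proof of Proposition \ref{dividend}}

The assumptions imply that $2(1-\beta)p_t\le x$ for $t<T$, and that no price exceeds $\min_{s\ge1}y_s$. We state payoffs at a contracting stage net of all incomes, the current dividend and the current repayment.

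\emph{Step 1: a borrower known to be strategic.} We claim that holding the asset at date $t$ is worth at most
\[
v_t(p_t)=nx+\beta^np_t,\qquad n=T-t,
\]
and that for $t<T$ this is attained by the safe contract $b_t=R_{t+1}=nx$ whenever it leaves current consumption non-negative. At $t=T$ the value is $p_T$.

Suppose the claim holds at $t+1$. Repayment is then optimal if and only if $R_{t+1}\le nx+\beta^{n-1}p_{t+1}$. It is affordable in that case, because income, dividend and the next safe loan total $y_{t+1}+nx$. For $R_{t+1}\le nx$ the loan is safe, and the payoff increases in $R_{t+1}$ up to $v_t(p_t)$. For $R_{t+1}=nx+\beta^{n-1}u$ with $0\le u\le2p_t$, the payoff when the lender breaks even is
\[
\Big(1-\frac u{2p_t}\Big)\big(nx+\beta^{n-1}u\big)+\frac{u^2}{4p_t}+\beta^n\frac{(2p_t-u)^2}{4p_t}.
\]
Its derivative in $u$, multiplied by $2p_t$, is
\[
\beta^{n-1}(1-\beta)(2p_t-u)+(1-\beta^{n-1})u-nx\le x+(n-1)x-nx=0 .
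\]
A sale, or a still larger promise, yields $p_t$, which is the value at $u=2p_t$. This proves the claim.

An honest type who faces these lenders has a best response. Indeed, promises above a fixed bound can never be honored, so his problem is a finite-horizon dynamic program with compact choice sets, upper semicontinuous payoffs and continuous transitions. He obtains at most $v_t(p_t)$, since the strategic type could copy him. We use this play, with belief zero, after any deviation by the borrower.

\emph{Step 2: the equilibrium.} At each date $t\le T-2$, both types keep the asset, offer the safe contract, and repay it at the next date. Reputation stays at $\pi_0$. At date $T-1$, with price $p$, both offer
\[
R_T=x+u,\qquad b_{T-1}=x+u-(1-\pi_0)\frac{2xu+u^2}{4p},\qquad
u=\Big(\frac{2(1-\beta)p}{1-\pi_0}-x\Big)^+,
\]
where the fraction in $b_{T-1}$ is read as $0$ if $u=0$. Lenders accept these offers, and a rejection leaves later prescriptions unchanged.

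Since $\pi_0\le\beta$, we have $u\le2p\le y_T$, so the honest type can always repay. The strategic type defaults when $p_T<u$, so the last lender breaks even. The honest type's payoff at $T-1$ is
\[
b_{T-1}+\beta(p-u)=v_{T-1}(p)+(1-\pi_0)\frac{u^2}{4p}.
\]
In particular $b_{T-1}\ge x$, so consumption is non-negative throughout.

By backward induction, both types obtain at least $v_t(p_t)$ at every contracting stage. Hence neither deviates, and the strategic type is willing to repay the safe loans. Finally, $p_{T-1}$ has essential supremum $2^{T-1}p_0$, and $2^T(1-\beta)p_0>(1-\pi_0)x$. So $u>0$ with positive probability, and the honest type's date-$0$ payoff strictly exceeds $v_0(p_0)$. \qed

\end{document}
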